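# A short proof of pure point Floquet spectrum for the quasi-periodically driven harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of W.-M. Wang's theorem on the harmonic oscillator with a small, localized, time quasi-periodic perturbation: for most frequencies, the Floquet Hamiltonian has pure point spectrum and subexponentially decaying eigenfunctions. We run an elementary diagonalization at one fixed frequency. It tracks neither the dependence on the frequency nor the decay of the perturbation at high energy. The information needed for the measure estimate is recovered afterwards from the symmetry of the operator.

## 1. Introduction

Fix $\nu\ge1$. For $\omega\in\Pi=[0,2\pi)^\nu$ and $\delta>0$, consider
$$
K=\mathrm i\,\omega\cdot\partial_\phi+\tfrac12(-\partial_x^2+x^2)+\delta\,e^{-x^2}\sum_{i=1}^\nu\cos\phi_i
\qquad\text{on }L^2(\mathbb R\times\mathbb T^\nu).
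$$
Let $h_j$, $j\in\mathbb N=\{0,1,\dots\}$, be the normalized Hermite functions, and give $\mathbb T^\nu$ total mass one. The functions $\mathbf e_{n,j}=e^{-\mathrm in\cdot\phi}h_j(x)$ form an orthonormal basis indexed by $\Gamma=\mathbb Z^\nu\times\mathbb N$. We identify a function with its sequence of Fourier–Hermite coefficients. The norms $|n|$ and $|\omega|$ are Euclidean. In Sections 1–5, constants $C$ depend only on $\nu$.

**Theorem.** There is $\delta_0>0$ such that for $0<\delta<\delta_0$ there is a Borel set $\Omega\subset\Pi$ with
$$
\operatorname{mes}(\Pi\setminus\Omega)\le C\delta\,|\log\delta|^{3\nu+5}\tag{1}
$$
and the following property. For every $\omega\in\Omega$, the operator $K$ has pure point spectrum, its eigenvalues are simple, and every eigenfunction $\psi$ satisfies
$$
|\psi(n,j)|\le C_\psi\,e^{-|n|-\sqrt j}.\tag{2}
$$

This contains the main theorem of Wang [W], which answered a conjecture of Enss and Veselić [EV]. Wang proves that $\operatorname{mes}(\Pi\setminus\Omega)\to0$ as $\delta\to0$, that the spectrum is pure point, and that the eigenfunctions decay like $\exp(-|(n,j)|^\kappa)$ with $\kappa<1/4$. Estimate (2) gives $\kappa=1/2$.

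### Previous proofs

Wang uses a multiscale analysis of Green's functions, semi-algebraic geometry, and the elimination of double resonances. Grébert and Thomann [GT] obtained pure point spectrum for polynomially decaying potentials from a nonlinear KAM theorem. Z. Wang and Liang [WL] extended this to logarithmic decay. Bambusi [Ba] treated unbounded perturbations by combining KAM theory with pseudodifferential calculus.

The simplest earlier proofs of pure point spectrum that I know are the linear KAM schemes of Grébert–Paturel [GP], Liang–Wang [LW1, LW2] and Haus–Wang [HW]. They cover much larger classes of potentials than [W]. Their conclusions are stated in Sobolev spaces and do not include subexponential decay. They bound the excluded measure by a small power of $\delta$, for example $C\delta^{1/6}$ in [LW1].

All these schemes meet the small divisors
$$
n\cdot\omega+j-k+\mu_j(\omega)-\mu_k(\omega),
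$$
where $\mu_j$ is the shift of the $j$-th energy level. To show that few frequencies are resonant, one needs two facts. The shifts must vary slowly with $\omega$, and they (or their differences) must decay as $j\to\infty$.

The cited schemes carry both facts through the induction, for the whole remainder matrix. This requires estimates for $\omega$-derivatives on shrinking parameter sets. It also requires two classes of matrices with decay along the diagonal, one for remainders and one for conjugations, together with product and mapping lemmas for these classes.

### What is new

**Neither fact has to be carried through the induction.** At each stage, $j+\mu_j(\omega)$ is an approximate eigenvalue of the original symmetric operator, with an approximate eigenvector close to $\mathbf e_{0,j}$. Pairing this vector with $\mathbf e_{0,j}$ gives the decay in $j$. Pairing it with the corresponding vector at another frequency gives the Lipschitz bound in $\omega$. Both bounds hold up to the current error, and this is enough for the measure estimate.

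This observation is Lemma 3. It removes the parameter derivatives, the two matrix classes and their calculus. What remains is an iteration that halves the error at each step, using only entrywise division and a Neumann series. The conjugations need not be unitary, and no preliminary Diophantine condition is imposed. The sharper bounds (1) and (2) are by-products.

The other ingredients are classical:

- Iterative diagonalization in algebras of matrices appears in [P1, Be, C, DS].
- The separation of low and high modes in the measure estimate is as in [P2, GT].
- The formula for the matrix elements in Lemma 1 is derived with generating functions, as in [W].
- The identity behind Lemma 3 is a finite-difference form of the Hellmann–Feynman formula. Wang applies the differential form to eigenvalues of finite boxes [W, Lemma 4.3].

Sections 2–5 give the complete proof, and use no result from these papers. Section 6 derives dynamical stability and shows that the simplification does not depend on the Gaussian form of the potential.

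## 2. The matrix of $K$

Call a matrix $A$ on $\Gamma$ *invariant* if its entry at $((n,j),(n',k))$ has the form $A_{jk}(n-n')$. In our basis,
$$
K-\tfrac12=H_\omega:=L_\omega+\delta V,\qquad L_\omega=\operatorname{diag}(n\cdot\omega+j).
$$
Here $V$ is invariant, with $V_{jk}(n)=\frac12W_{jk}$ for $|n|=1$ and $V_{jk}(n)=0$ otherwise, where
$$
W_{jk}=\int_{\mathbb R}e^{-x^2}h_j(x)h_k(x)\,dx .
$$
The matrix $V$ is real, symmetric and bounded on $\ell^2(\Gamma)$. Thus $H_\omega$ is self-adjoint on the maximal domain of $L_\omega$.

For real invariant matrices and $s\ge1$, put
$$
\|A\|_s=\sup_k\sum_{n,j}|A_{jk}(n)|\,e^{s|n|+|\sqrt j-\sqrt k|}.
$$
The triangle inequality in the exponent gives $\|AB\|_s\le\|A\|_s\|B\|_s$. So the matrices of finite norm form a Banach algebra, with $\|I\|_s=1$. The norm is monotone in $s$ and in the absolute values of the entries.

Matrices of finite norm preserve the space $\mathcal S$ of sequences on $\Gamma$ that decay faster than every power. So do diagonal matrices of polynomial growth. All matrix products below are therefore absolutely convergent and associative. Also, $\mathcal S$ lies in the domain of every $H_\omega$.

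**Lemma 1.** We have
$$
|W_{jk}|\le(1+j+k)^{-1/2}\,e^{-(\sqrt j-\sqrt k)^2/8},\tag{3}
$$
and $\|V\|_2<\infty$.

*Proof.* The generating function of the Hermite functions is
$$
\sum_jh_j(x)\frac{t^j}{\sqrt{j!}}=\pi^{-1/4}e^{-x^2/2+\sqrt2\,tx-t^2/2}.
$$
A Gaussian integral then gives
$$
\sum_{j,k}W_{jk}\frac{t^jz^k}{\sqrt{j!\,k!}}=2^{-1/2}e^{-(t-z)^2/4}.
$$
So $W_{jk}=0$ if $j+k$ is odd. Otherwise, by symmetry, let $j=p+r$ and $k=p-r$ with $r\ge0$. Comparing coefficients,
$$
W_{jk}^2=\frac1{2\cdot16^{p}}\binom{2p}{p}\binom{2p}{p+r}
=\frac12\prod_{i=1}^p\Big(\frac{2i-1}{2i}\Big)^2\ \prod_{i=1}^r\Big(1-\frac r{p+i}\Big).
$$
The first product is at most $1/(2p+1)$, because $(2i)^2\ge(2i-1)(2i+1)$. The second equals $1$ if $r=0$, and is at most $e^{-r^2/j}$ otherwise. Since $2r=j-k\ge\sqrt j\,(\sqrt j-\sqrt k)$, we get (3).

Next, $y-y^2/8\le8-y$ for all real $y$, and exactly $2q+1$ integers $j$ satisfy $\lfloor\sqrt j\rfloor=q$. Hence, uniformly in $k$,
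$$
\sum_j|W_{jk}|\,e^{|\sqrt j-\sqrt k|}\le\sum_{q\ge0}\frac{2q+1}{\sqrt{1+q^2}}\,e^{9-|q-\sqrt k|}\le C.\qquad\square
$$

## 3. Diagonalization at one frequency

Set
$$
\varepsilon_m=2^{-m},\qquad \eta_m=m^2\varepsilon_m,\qquad s_m=1+1/m .
$$
Define the integer $M$ by $\varepsilon_{M+1}<\delta\|V\|_2\le\varepsilon_M$. Choose $\delta_0$ so small that $M\ge20$.

Fix $\omega\in\Pi$. At stage $m\ge M$ we shall have real invariant matrices $U_m,P_m$ and real numbers $\mu_j^m$ such that
$$
H_\omega U_m=U_m(D_m+P_m),\qquad D_m=\operatorname{diag}(n\cdot\omega+j+\mu_j^m),\qquad\|P_m\|_{s_m}\le\varepsilon_m.\tag{4}
$$
We start with $U_M=I$, $P_M=\delta V$ and $\mu_j^M=0$. The differences of the diagonal entries of $D_m$ are
$$
d^m_{jk}(n)=n\cdot\omega+j-k+\mu_j^m-\mu_k^m .
$$
We say that $\omega$ *passes test $m$* if
$$
|d^m_{jk}(n)|\ge\eta_m\qquad\text{whenever }|n|\le m^3\text{ and }(n,j)\ne(0,k).\tag{5}
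$$
If $\omega$ fails the test, we stop. If it passes, we construct stage $m+1$ as follows.

**The step.** Drop the index $m$ from $D_m$ and $P_m$. Write $P=Z+Q+R$, where $Z$ is the diagonal of $P$, $Q$ consists of the off-diagonal entries with $|n|\le m^3$, and $R$ of the entries with $|n|>m^3$. Define
$$
X_{jk}(n)=-Q_{jk}(n)/d^m_{jk}(n)
$$
for the indices in (5), and $X_{jk}(n)=0$ otherwise. Then
$$
DX-XD=-Q,\qquad\|X\|_{s_m}\le\varepsilon_m/\eta_m=m^{-2}.
$$
It follows that
$$
(D+P)(I+X)=(I+X)(D+Z)+R+PX-XZ .
$$
So the identity in (4) holds at stage $m+1$ with
$$
U_{m+1}=U_m(I+X),\qquad \mu_j^{m+1}=\mu_j^m+P_{jj}(0),\qquad P_{m+1}=(I+X)^{-1}(R+PX-XZ).
$$
Since $m^3(s_m-s_{m+1})\ge m/2$, we have $\|R\|_{s_{m+1}}\le e^{-m/2}\varepsilon_m$. The Neumann series gives $\|(I+X)^{-1}\|_{s_m}\le2$. Therefore
$$
\|P_{m+1}\|_{s_{m+1}}\le2\big(e^{-m/2}+2m^{-2}\big)\varepsilon_m\le\varepsilon_{m+1}.\tag{6}
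$$
This completes the step.

Each step changes $\mu_j^m$ by at most $\varepsilon_m$. Thus, at every stage that is reached,
$$
|\mu_j^m|\le2\varepsilon_M\le\frac1{10},\qquad
\|U_m-I\|_1\le\prod_{i\ge20}(1+i^{-2})-1\le e^{1/19}-1\le\frac1{10}.\tag{7}
$$

Let $\Omega_m$ be the set of frequencies that reach stage $m$, so that $\Omega_M=\Pi$. Put $\Omega=\bigcap_{m\ge M}\Omega_m$. The construction uses only arithmetic operations, countable sums and countably many inequalities. Hence these sets are Borel, and so are the functions $\mu_j^m$ on $\Omega_m$.

**Lemma 2.** For $\omega\in\Omega$, the operator $K$ has pure point spectrum with simple eigenvalues, and all its eigenfunctions satisfy (2).

*Proof.* We have $\|U_{m+1}-U_m\|_1\le2m^{-2}$. So $U_m$ converges to a matrix $U$ with $\|U-I\|_1\le1/10$. Also $\mu_j^m\to\mu_j$, with $|\mu_j-\mu_j^m|\le2\varepsilon_m$.

The columns $\psi_a=U\mathbf e_a$, $a\in\Gamma$, are nonzero and satisfy (2), by the definition of the norm. In particular they lie in $\mathcal S$. Passing to the limit entrywise in (4) gives
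$$
H_\omega\psi_{n,j}=(n\cdot\omega+j+\mu_j)\,\psi_{n,j}.
$$

The matrix $U$ is invertible in the Banach algebra. Hence $\mathbf e_b=\sum_a(U^{-1})_{ab}\psi_a$ for every $b\in\Gamma$, with convergence in $\ell^1$ and so in $\ell^2$. The eigenvectors $\psi_a$ therefore span a dense subspace, and the spectrum is pure point.

If $(n,j)\ne(0,k)$, choose $m\ge M$ with $m^3\ge|n|$. By (5),
$$
|n\cdot\omega+j-k+\mu_j-\mu_k|\ge\eta_m-4\varepsilon_m>0 .
$$
So the $\psi_a$ have distinct eigenvalues and form an orthogonal basis. Every eigenfunction is then a multiple of one of them. $\square$

It remains to prove (1).

## 4. Symmetry controls the level shifts

**Lemma 3.** For all $m\ge M$, $j\in\mathbb N$ and $\omega,\omega'\in\Omega_m$,
$$
|\mu_j^m(\omega)|\le\delta(1+j)^{-1/2}+2\varepsilon_m,\tag{8}
$$
$$
|\mu_j^m(\omega)-\mu_j^m(\omega')|\le\tfrac14|\omega-\omega'|+4\varepsilon_m.\tag{9}
$$

*Proof.* Let $H,H'$ be real symmetric operators, and let $u,u'$ be real vectors in both domains. Suppose $(H-\lambda)u=f$ and $(H'-\lambda')u'=f'$, with $\lambda,\lambda'$ real. Since $\langle Hu,u'\rangle=\langle u,Hu'\rangle$,
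$$
(\lambda-\lambda')\langle u,u'\rangle=\langle u,(H-H')u'\rangle-\langle f,u'\rangle+\langle u,f'\rangle.\tag{10}
$$

Write $\mathbf e=\mathbf e_{0,j}$. At the frequency $\omega$, take
$$
H=H_\omega,\qquad\lambda=j+\mu_j^m(\omega),\qquad u=U_m\mathbf e\in\mathcal S,\qquad f=U_mP_m\mathbf e .
$$
Then $(H-\lambda)u=f$ by (4). Moreover, (4) and (7) give
$$
\|u-\mathbf e\|_{\ell^1}\le0.1,\qquad\big\|\,|n|\,u\big\|_{\ell^1}\le0.1,\qquad\|f\|_{\ell^1}\le1.1\,\varepsilon_m.\tag{11}
$$
The middle bound holds because $\mathbf e$ is supported on $n=0$ and $|n|\le e^{|n|}$. We estimate pairings by $|\langle v,w\rangle|\le\|v\|_{\ell^1}\|w\|_{\ell^\infty}\le\|v\|_{\ell^1}\|w\|_{\ell^1}$.

*Comparison with the unperturbed operator.* Take $H'=L_\omega$, $\lambda'=j$, $u'=\mathbf e$ and $f'=0$. Then $H-H'=\delta V$ and $\langle u,\mathbf e\rangle\ge0.9$. By (3), $\|V\mathbf e\|_{\ell^\infty}\le\frac12(1+j)^{-1/2}$. So (10) gives
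$$
0.9\,|\mu_j^m(\omega)|\le0.55\,\delta(1+j)^{-1/2}+1.1\,\varepsilon_m,
$$
which implies (8).

*Comparison with another frequency.* Take for $H',\lambda',u',f'$ the same objects as $H,\lambda,u,f$, constructed at $\omega'$. They also satisfy (11). Now $H-H'$ is multiplication by $n\cdot(\omega-\omega')$, and $\langle u,u'\rangle\ge1-0.2-0.01=0.79$. So (10) gives
$$
0.79\,|\mu_j^m(\omega)-\mu_j^m(\omega')|\le0.11\,|\omega-\omega'|+2.42\,\varepsilon_m,
$$
which implies (9). $\square$

## 5. The measure estimate

Fix $m\ge M$. The set $\Omega_m\setminus\Omega_{m+1}$ is the union of the sets
$$
B_{njk}=\{\omega\in\Omega_m:\ |d^m_{jk}(n)|<\eta_m\},\qquad|n|\le m^3,\quad(n,j)\ne(0,k).
$$
By (7), and since $\eta_m<1/10$, a point of $B_{njk}$ satisfies $|n\cdot\omega+j-k|<1$. So $B_{njk}$ is empty unless $n\ne0$ and $|j-k|\le Cm^3$. This leaves at most $Cm^{3\nu+3}$ values of the pair $(n,l)$, where $l=j-k$.

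Fix such a pair and an integer $J\ge1$. We split the indices $(j,k)$ with $j-k=l$ into two groups.

*Low modes: $\min(j,k)<J$.* There are $J$ such indices. Suppose that $\omega,\omega'\in B_{njk}$ lie on a line parallel to $n$. Since $|n|\ge1$, estimate (9) gives
$$
|\omega-\omega'|\le|n\cdot(\omega-\omega')|\le2\eta_m+\tfrac12|\omega-\omega'|+8\varepsilon_m .
$$
Hence $|\omega-\omega'|\le5\eta_m$. By Fubini's theorem, $\operatorname{mes}B_{njk}\le C\eta_m$.

*High modes: $\min(j,k)\ge J$.* By (8), all these sets $B_{njk}$ lie in the single slab
$$
\{\omega\in\Pi:\ |n\cdot\omega+l|\le\eta_m+4\varepsilon_m+2\delta J^{-1/2}\}.
$$
Its measure is at most $C(\eta_m+\delta J^{-1/2})$.

Adding the two contributions and summing over $(n,l)$,
$$
\operatorname{mes}(\Omega_m\setminus\Omega_{m+1})\le Cm^{3\nu+3}\big(J\eta_m+\delta J^{-1/2}\big).
$$
Write $m=M+i$, so that $\eta_m\le C\delta\,m^22^{-i}$, and choose $J=\lceil2^{i/2}\rceil$. Then
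$$
\operatorname{mes}(\Pi\setminus\Omega)\le C\delta\sum_{i\ge0}(M+i)^{3\nu+5}\,2^{-i/4}\le C\delta M^{3\nu+5}.
$$
Since $M\le C|\log\delta|$, this is (1). After decreasing $\delta_0$ if necessary, $\Omega$ has positive measure. Together with Lemma 2, this proves the Theorem. $\blacksquare$

## 6. Two complements

Nothing in this section is needed for the Theorem.

### Dynamical stability

Wang's corollary on spatial localization, stated in [W] for almost every phase, holds for every phase.

**Corollary.** Let $\omega\in\Omega$ and $\phi\in\mathbb T^\nu$. Every $L^2$ solution of
$$
-\mathrm i\,\partial_tu=\tfrac12(-\partial_x^2+x^2)u+\delta e^{-x^2}\sum_{i=1}^\nu\cos(\omega_it+\phi_i)\,u
$$
has a relatively compact orbit in $L^2(\mathbb R)$. In particular, for each $\epsilon>0$ there is $R$ such that
$$
\inf_t\|u(t)\|_{L^2(|x|\le R)}\ge(1-\epsilon)\|u(0)\|_{L^2}.
$$

*Proof.* By (2), the map $\phi\mapsto\psi_{0,j}(\cdot,\phi)$ is smooth with values in the Schwartz space. The eigenvalue equation shows that
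$$
e^{\mathrm i(j+\frac12+\mu_j)t}\,\psi_{0,j}(\cdot,\phi+\omega t)
$$
is a solution, and its orbit is relatively compact.

The initial values of these solutions are the columns of the matrix $\sum_nU(n)e^{-\mathrm in\cdot\phi}$. As an operator on $\ell^1(\mathbb N)$, this matrix is within $1/10$ of the identity, so it is invertible. Its columns therefore span a dense subspace of $L^2(\mathbb R)$. Since the propagator is unitary, the initial values with relatively compact orbit form a closed subspace. This subspace must be all of $L^2(\mathbb R)$.

Finally, $\|v\|_{L^2(|x|>R)}\to0$ as $R\to\infty$, uniformly for $v$ in a compact set. $\square$

### General decaying perturbations

**Proposition.** Replace $e^{-x^2}\sum_i\cos\phi_i$ by a family of bounded self-adjoint operators $\mathcal V(\phi)=\sum_nV(n)e^{-\mathrm in\cdot\phi}$ on $L^2(\mathbb R)$. Suppose that, for some $\rho,\alpha\in(0,1]$,
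$$
\sum_ne^{2\rho|n|}\|V(n)\|<\infty,\qquad\sup_{\phi,\,j}\,(1+j)^{\alpha}\|\mathcal V(\phi)h_j\|_{L^2}<\infty .
$$
Then the Theorem holds, apart from (2), with constants that also depend on $\mathcal V$, $\rho$ and $\alpha$.

*Proof.* Allow complex entries, and use the norms $\|A\|_s=\sum_ne^{\rho s|n|}\|A(n)\|$, where $\|A(n)\|$ is the operator norm on $\ell^2(\mathbb N)$. These are Banach algebra norms, and they dominate the operator norm on $\ell^2(\Gamma)$. Run the same construction. Three points change.

*The bound on $X$.* For fixed $n$ we have $X_{jk}(n)=g_{jk}P_{jk}(n)$, where $g_{jk}=-1/d^m_{jk}(n)$ for the indices in (5) and $g_{jk}=0$ otherwise. For those indices,
$$
|d^m_{jk}(n)|\ge\max\big(\eta_m,\ |n\cdot\omega+j-k|-\tfrac15\big).
$$
So $\sum_k|g_{jk}|^2\le C\eta_m^{-2}$ for every $j$. By the Cauchy–Schwarz inequality (a standard step, cf. [P2]),
$$
\|X(n)v\|^2\le C\eta_m^{-2}\sum_{j,k}|P_{jk}(n)|^2|v_k|^2\le C\eta_m^{-2}\|P(n)\|^2\|v\|^2 .
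$$
Thus $\|X\|_{s_m}\le Cm^{-2}$. We still have $\|Z\|_s\le\|P\|_s$, so the factor in (6) becomes $2(e^{-\rho m/2}+Cm^{-2})$. For large $M$ the induction closes, with $\|U_m-I\|_1\le\rho/10$.

*Domains.* The identity $DX=XD-Q$ holds on finitely supported vectors, which form a core for $D$. Since $X$ and $Q$ are bounded and $D$ is closed, $X$ preserves $\operatorname{Dom}D=\operatorname{Dom}L_\omega$, and the identity holds there. Hence $U_m$ preserves this domain, and (4) holds on it. In Lemma 2, the limits $\psi_a$ are eigenvectors because $H_\omega$ is closed. They span a dense subspace because $U$ is invertible on $\ell^2(\Gamma)$.

*The level shifts.* The bounds (11) now hold in $\ell^2$. The middle one shows that $u$ and $u'$ lie in the domains of both $H_\omega$ and $H_{\omega'}$. With the inner product linear in its first argument, (10) holds with $\lambda-\overline{\lambda'}$ on the left. This gives (8) with $C\delta(1+j)^{-\alpha}$ as its first term, and it gives (9) for $\operatorname{Re}\mu_j^m$. Since $|\operatorname{Re}d^m_{jk}(n)|<\eta_m$ on $B_{njk}$, Section 5 applies to the real parts. The term $J^{-1/2}$ becomes $J^{-\alpha}$, and $2^{-i/4}$ becomes $2^{-\alpha i/2}$. $\square$

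For example, let $\mathcal V(x,\phi)$ be a real potential that is measurable in $x$, analytic in $\phi$ on a complex strip, and bounded there by $C(1+|x|)^{-\beta}$ with $\beta>0$. Use the classical bound $\|h_j\|_{L^\infty}\le C(1+j)^{-1/12}$ (see [KT]) and split the integral at $|x|=(1+j)^{1/12}$. This gives
$$
\|\mathcal V(\phi)h_j\|_{L^2}^2\le C(1+j)^{-1/12}+C(1+j)^{-\beta/6},
$$
so the Proposition applies. Pure point spectrum for these potentials is known [LW1]. What the Proposition adds is the short proof and the bound (1).
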